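# Exact time dependence of energy localization in two coupled chaotic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the random matrix model for the energy flow between two coupled chaotic systems with time-reversal invariance. For large matrices we obtain the mean energy in the second system at all times and for any ratio of the system sizes. The contact may be the Gaussian coupling of Grönqvist and Guhr, at any strength, or any finite set of channels with arbitrary transmission coefficients. The solution rests on an exact reordering which turns the two systems into one. We show that equipartition is never reached and that the energy always overshoots its saturation value. For strong coupling, the spectral form factor enters with the sign opposite to that of the earlier estimate.

## 1 Introduction

Two chaotic systems joined by a weak link occur in isospin mixing [1], in transport across partial barriers in phase space [2,3] and in connected electromagnetic enclosures [4]. The common model is a random matrix with two diagonal blocks and a coupling between them. Its behavior for very weak and very strong coupling is understood, in part rigorously [5]. The difficult regime lies in between, where the transfer rate is comparable to the mean level spacing.

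Weaver and Lobkis [6] observed in this regime that elastic energy put into one of two coupled rooms does not spread evenly, however long one waits. Grönqvist and Guhr [7] described the effect with two coupled Gaussian orthogonal ensembles (GOE's). They solved a $2\times2$ version, gave an estimate for strong coupling and otherwise relied on simulations.

The closest exact results that we know of assume broken time-reversal invariance and a tunneling contact. Tschersich and Efetov [8] found the static wave function statistics of two coupled billiards. Micklitz, Morningstar, Altland and Huse [9] found the time dependence when one system is reduced to a single level.

Here we calculate the time dependence for two extended systems with time-reversal invariance, which is the situation of the experiment. The result, Eq. (27), contains the model of Ref. [7] at every coupling. It also covers unequal rooms and contacts with a few strong channels, such as windows or springs. Our main input from the literature is the formula of Verbaarschot, Weidenmüller and Zirnbauer (VWZ) for a single cavity [10].

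Section 2 recalls the findings with which we compare. The model is solved in Sec. 3, and the comparison follows in Sec. 4. We conclude in Sec. 5.

## 2 Experiment and earlier calculations

Weaver and Lobkis [6] excited one of two connected aluminum cubes and recorded the response in narrow frequency bins. They also simulated membranes joined by a window or by springs. The energy in room 2 first grows linearly and later saturates below the equipartition value. In some bins it passes through a clear maximum on the way.

Grönqvist and Guhr [7] found such a maximum in their $2\times2$ model. For large matrices and strong coupling, they factorized the averages over eigenvalues and eigenvectors and estimated the energy in room 2 as

$$\varepsilon_2(\tau)\approx{\rm const}\times\mathcal K(\tau),\qquad \tau>0. \tag{1}$$

Here $\mathcal K$ is the GOE form factor [11], which rises from 0 to 1, and $\tau$ is the time in units of the Heisenberg time. They also suggested that the realization of the contact matters for short times, whereas the long-time behavior is universal.

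For a single level decaying into a GOE at a rate $\Gamma\gg1$, the authors of Ref. [9] proposed the survival probability $e^{-\Gamma\tau}+2[2+\mathcal K(\tau)]/\Gamma$ and supported it numerically.

## 3 Random matrix model

After defining the model in Sec. 3.1, we reduce it to a single room in Secs. 3.2 and 3.3. The remaining average is done in Sec. 3.4. The time dependence and the saturation value follow in Secs. 3.5 and 3.6.

### 3.1 Setup of the model

The wave operator is

$$H=\begin{bmatrix}H_1&V\\ V^T&H_2\end{bmatrix}, \tag{2}$$

where $H_1$ and $H_2$ are independent $N\times N$ GOE matrices with mean level spacings $D_1$ and $D_2$ at the band center. We put

$$\frac1D=\frac1{D_1}+\frac1{D_2},\qquad p_i=\frac D{D_i},\qquad \tau=\frac{Dt}{2\pi}. \tag{3}$$

Equipartition would give room $i$ the fraction $p_i$ of the energy.

The matrices $X_i=\pi H_i/D_i$ have a density proportional to $\exp(-{\rm tr}X_i^2/4N)$. For $N\to\infty$ their levels form the GOE sequence with mean spacing $\pi$, which we denote by $\{e_n\}$. In terms of $U=\pi V/\sqrt{D_1D_2}$, we consider two kinds of contact.

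An *$M$-channel contact* has a fixed number $M$ of nonzero singular values $N\sqrt{\kappa_l}$. Its transmission coefficients and its conductance are

$$T_l=\frac{4\kappa_l}{(1+\kappa_l)^2},\qquad g=\sum_{l=1}^M T_l .$$

In a *Gaussian contact*, the entries of $U$ are independent, centered and Gaussian with variance $g/4>0$. If the root-mean-square entry of $V$ is $\lambda D$, then $g=4\pi^2p_1p_2\lambda^2$. The model of Ref. [7] is this contact with $p_1=p_2=1/2$.

A source in room 1, over whose direction we average, emits a pulse $f(t)$. The spectrum $\hat f$ defines the frequency bin. It lies at the band center and covers a number of levels which diverges with $N$ but is $o(N)$. We define $\varepsilon_2(\tau)$ as the large-$N$ limit of the mean energy in room 2, divided by the mean total energy. The limit is understood after smoothing over an arbitrarily short interval of $\tau$, so that it is determined by its Laplace transform.

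The energy $E_2(t)$ is the squared norm of the wave in room 2. With $G=(\omega+i\eta-H)^{-1}$, Parseval's theorem gives

$$\int e^{-2\eta t}E_2(t)\,dt=\frac1{2\pi}\int|\hat f(\omega+i\eta)|^2\,{\rm tr}\,G_{21}G_{21}^\dagger\,d\omega .$$

The mean total energy is $\int|\hat f|^2d\omega/D_1$. For large $N$ the ensemble average, denoted by a bar, does not depend on $\omega$ within the bin. We set $\omega=0$ and obtain

$$\int_0^\infty e^{-\gamma\tau}\varepsilon_2(\tau)\,d\tau=\frac{\overline{\mathcal G}}{p_1\gamma^2},\qquad \gamma=4a=\frac{4\pi\eta}{D}, \tag{4}$$

$$\mathcal G=4p_1p_2a^2\,{\rm tr}\,\mathcal R_{21}\mathcal R_{21}^\dagger,\qquad
\mathcal R=\begin{bmatrix}X_1-ip_1a&U\\U^T&X_2-ip_2a\end{bmatrix}^{-1}. \tag{5}$$

Thus the Laplace variable acts as a uniform absorption, and $\mathcal G$ is the total transmission between the absorbers in the two rooms.

### 3.2 Relation to a single room

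We begin with an $M$-channel contact and rotate $U$ to diagonal form. Let $K_i$ be the upper $M\times M$ corner of $N(X_i-ip_ia)^{-1}$, and let $\hat k={\rm diag}\sqrt{\kappa_l}$. Block inversion in Eq. (5) yields

$$\mathcal G=4\,{\rm tr}\left[({\rm Im}K_2)\,L\,({\rm Im}K_1)\,L^\dagger\right],\qquad L=\hat k\,(1-K_1\hat kK_2\hat k)^{-1}. \tag{6}$$

This is also the total transmission through three scatterers in series. The outer two have the reflection matrices $r_i=(1+iK_i)(1-iK_i)^{-1}$. The middle one is a barrier with transmission coefficients $T_l$ and scattering matrix

$$S_c=-\frac{1-i\mathcal V}{1+i\mathcal V},\qquad \mathcal V=\begin{bmatrix}0&\hat k\\ \hat k&0\end{bmatrix}.$$

Indeed, that transmission is ${\rm tr}[(1-r_2^\dagger r_2)Y(1-r_1r_1^\dagger)Y^\dagger]$, where $Y$ is the $(21)$ block of $S_c[1-(r_1\oplus r_2)S_c]^{-1}$. One finds $Y=\frac i2(1-iK_2)L(1-iK_1)$, which gives Eq. (6). In particular $\mathcal G\le M$, so the limit of $\overline{\mathcal G}$ depends only on the limit distribution of the $K_i$. The latter is that of

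$$K_i=\sum_n\frac{\xi_n\xi_n^T}{e_n-ip_ia}, \tag{7}$$

with independent standard Gaussian vectors $\xi_n\in\mathbb R^M$ and symmetric summation.

The same limit arises in the circular orthogonal ensemble (COE). Writing a COE matrix as $(h+i)(h-i)^{-1}$ defines the Lorentzian ensemble of $h$. Brouwer [12] showed that this ensemble is closed under inversion and under taking principal submatrices, and that its local level statistics are those of the GOE. Its eigenvectors are uniformly distributed, and its central spacing is $\pi/N$.

Hence, with $\beta_i=p_ia/N$, the corner of $(h-i\beta_i)^{-1}$ also tends to Eq. (7). In both ensembles the distant levels are negligible in mean square, since the mean density is even and the number variance is logarithmic.

**An equivalent waveguide.** Consider a guide with $N$ channels which contains, in this order,

$$\text{mirror 1},\quad\text{contact},\quad\text{cavity},\quad\text{mirror 2}.$$

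Mirror $i$ has the reflection amplitude $\varrho_i=(1-\beta_i)/(1+\beta_i)$ in every channel. The contact has $\hat k$ padded with zeros. The cavity has a $2N\times2N$ COE scattering matrix. On both sides of each element, the channels are mixed without reflection by independent, uniformly distributed unitary matrices. Modeling absorption by many weak channels follows Ref. [13].

Equation (6) applies to this guide, and again only $M\times M$ corners enter. On side 1 the reflection matrix is $\varrho_1$ times a COE matrix. Therefore $K_1$ is the corner of $(1-\beta_1^2)(h-i\beta_1)^{-1}+i\beta_1$.

On side 2 the mirror adds $-i\beta_2$ to the Lorentzian matrix of the cavity on the $N$ far channels. Eliminating the $N-M$ unused near channels leaves a Lorentzian matrix $h'$ of dimension $N+M$. Then $K_2^{-1}=K'^{-1}+i\beta_2$, where $K'$ is the corner of $(h'-i\beta_2)^{-1}$.

Both $K_i$ tend to Eq. (7). The guide and the model (2) thus have the same $\overline{\mathcal G}$ for $N\to\infty$.

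**Reordering.** A transfer matrix has the polar form $\mathcal M={\rm diag}(u,u^*)\,\mathcal M_0\,{\rm diag}(u',u'^*)$, where the Hermitian matrix $\mathcal M_0$ is fixed by the transmission eigenvalues [14]. We call $\mathcal M$ isotropic if $u$ and $u'$ are uniformly distributed and independent of each other and of $\mathcal M_0$. Our four elements are isotropic, and so is any product of independent isotropic matrices. An isotropic matrix is distributed like its adjoint. Hence, in distribution,

$$\mathcal M\mathcal M'\sim(\mathcal M\mathcal M')^\dagger=\mathcal M'^\dagger\mathcal M^\dagger\sim\mathcal M'\mathcal M. \tag{8}$$

This is Gelfand's classical argument for commuting convolutions, a structure which also underlies the Fourier analysis of disordered wires [15]. Closed channels are included by continuity in $T_l$.

At every $N$ we may therefore use the order

$$\text{contact},\quad\text{cavity},\quad\text{mirror 1},\quad\text{mirror 2}.$$

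The two mirrors now form a Fabry–Pérot resonator. Its round-trip matrix belongs to the COE, with eigenphases $\theta_n\simeq2e_n/N$. Its transmission eigenvalues are

$$T'_n=\frac{(1-\varrho_1^2)(1-\varrho_2^2)}{|1-\varrho_1\varrho_2e^{i\theta_n}|^2}\ \longrightarrow\ \frac{4p_1p_2a^2}{e_n^2+a^2}. \tag{9}$$

We are left with *one* cavity between two barriers, with the coefficients $T_l$ and $T'_n$.

**The VWZ formula.** The result of Ref. [10] applies to a COE cavity with barriers, whose scattering matrix has the same distribution as in the large-$N$ GOE model [12]. Summed over the channels on the two sides, it states that the mean total transmission is $\mathcal I[F_T,F_{T'}]$, where

$$\mathcal I[F,F']=\int d\mu\,\Big[2x_0(1-x_0)\,\partial_0F\,\partial_0F'+4\sum_{j=1}^2x_j(1+x_j)\,\partial_jF\,\partial_jF'\Big], \tag{10}$$

$$d\mu=\frac{x_0(1-x_0)\,|x_1-x_2|\;dx_0\,dx_1\,dx_2}{8\prod_{j=1}^2\sqrt{x_j(1+x_j)}\,(x_0+x_j)^2}, \tag{11}$$

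$$F_T=\prod_l\frac{1-T_lx_0}{\sqrt{(1+T_lx_1)(1+T_lx_2)}}. \tag{12}$$

Here $\partial_j=\partial/\partial x_j$, $0\le x_0\le1$ and $0\le x_1,x_2<\infty$. Unitarity implies $\mathcal I[F_T,F_{T'}]\le g$.

Two elementary bounds control all limits. Put $\Lambda=x_0+(x_1+x_2)/2$. First, power counting in Eq. (11) gives

$$\mu(\Lambda_0\le\Lambda\le2\Lambda_0)\le\frac{\rm const}{1+\Lambda_0}. \tag{13}$$

Second, $0\le-\partial_jF_T\le g$ for all $j$, and $x_j|\partial_jF_T|\le1$ for $j=1,2$.

The bracket in Eq. (10) is thus nonnegative and at most $C(1+\sum T'_n)\min(1,\Lambda)$, with $C$ depending only on $g$. This bound is integrable. Moreover, the $T_n'$ with $|e_n|>e_*$ have a mean sum $O(1/e_*)$. We may therefore take $N\to\infty$ and average over the levels under the integral. With

$$c_0=\sqrt{1-4p_1p_2x_0},\qquad c_j=\sqrt{1+4p_1p_2x_j}\quad(j=1,2), \tag{14}$$

$$Z(a_1,a_2,b)=\overline{\prod_n\frac{e_n^2+b^2}{\sqrt{(e_n^2+a_1^2)(e_n^2+a_2^2)}}}, \tag{15}$$

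we find, for $F=F_T$,

$$\overline{\mathcal G}=\mathcal I\big[F,\;Z(ac_1,ac_2,ac_0)\big]. \tag{16}$$

### 3.3 Gaussian contact

Let $U_M=\sigma\sum_{l=1}^M\xi_l\zeta_l^T$, with $\sigma^2=g/4M$ and independent standard Gaussian vectors in $\mathbb R^N$. For $M\to\infty$ at fixed $N$, this becomes the Gaussian contact. For $N\to\infty$ at fixed $M$, it is an $M$-channel contact with $\kappa_l=\sigma^2$. If the two limits commute, dominated convergence shows that Eq. (16) holds for the Gaussian contact with

$$F=e^{-g\Lambda}. \tag{17}$$

We now show that they commute. The constants $C$ do not depend on $N$ or $M$, and $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

Let $\chi={\rm tr}\,\mathcal R_{11}$. We have $\|\mathcal R\|\le C$. The identity ${\rm Im}\,\mathcal R=\mathcal R\,{\rm diag}(p_1a,p_2a)\,\mathcal R^\dagger$ gives $\|\mathcal R_{11}\|_2^2+\|\mathcal R_{12}\|_2^2\le C|\chi|$. The definition of $\mathcal R$ implies

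$${\rm tr}\,X_1\mathcal R_{11}=N+ip_1a\chi-{\rm tr}\,U\mathcal R_{21}.$$

We multiply by $\chi^{*2}|\chi|^{2k}/N$, average at fixed $U$ and integrate by parts in $X_1$. The left side yields $-\overline{|\chi|^{2k+4}}$, together with terms containing ${\rm tr}\,\mathcal R_{11}^2$, ${\rm tr}\,\mathcal R_{11}^3$ or ${\rm tr}\,\mathcal R_{11}\mathcal R_{11}^{*2}$. Each of these traces is at most $C|\chi|$ in modulus. It follows that

$$\overline{|\chi|^{2k+4}}\le C\,(1+\|U\|_2/N)\;\overline{(1+|\chi|)^{2k+3}} .$$

All moments of $\|U_M\|_2/N$ are uniformly bounded. By Hölder's inequality the same holds for $\chi$, and likewise for ${\rm tr}\,\mathcal R_{22}$ and $\|\mathcal R\|_2$.

Now replace one term $\sigma\xi\zeta^T$ by two independent terms of strength $\sigma/\sqrt2$. Let $\mathcal R$ be the resolvent without these terms, and expand $\mathcal G$ in either perturbation. The means agree through second order, because both perturbations are centered and have the same covariance.

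The expansion is controlled by the scalars $\xi^T\mathcal R_{11}\xi$, $\xi^T\mathcal R_{12}\zeta$, $|\mathcal R\xi|^2$ and so on. Let $\Theta$ be one plus the sum of their moduli. The vectors are independent of $\mathcal R$, so the bounds just derived show that $\Theta$ has bounded moments.

If $\sigma\Theta$ is small, the resolvent series converges, and the remainder is at most $C\sigma^3$ times a fixed power of $\Theta$. Otherwise the same bound holds trivially, since a perturbation of rank at most four changes $\mathcal G$ by at most $C$.

Each replacement therefore changes $\overline{\mathcal G}$ by $O(M^{-3/2})$, and the step $M\to2M$ changes it by $O(M^{-1/2})$. Summing over successive doublings, we see that $\overline{\mathcal G}$ for $U_M$ is within $O(M^{-1/2})$ of its value for the Gaussian contact, uniformly in $N$. This establishes Eq. (17).

### 3.4 Average over the levels

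The function (15) contains four square roots of characteristic polynomials. Fyodorov and Nock [16] posed the problem of evaluating such averages. They solved the case of two roots and the special case $a_2=b=0$ of Eq. (15). Like them, we use real integration vectors and their Gram matrix, but we keep the exponent quadratic in the random matrix.

We need $0\le b\le a_1,a_2$. Every factor in Eq. (15) then lies in $[0,1]$ and equals $1-O(e_n^{-2})$. Hence $Z$ is the limit of the mean of $\det(X^2+b^2)\prod_j\det(X^2+a_j^2)^{-1/2}$, with $X$ distributed like $X_1$. We drop all factors that are independent of $a_1,a_2,b$.

**The denominator.** With a real $N\times2$ matrix $\Phi$, $q=\Phi^T\Phi$ and $\hat a={\rm diag}(a_1,a_2)$, we have

$$\prod_j\det(X^2+a_j^2)^{-1/2}\propto\int d\Phi\,\exp\left(-\tfrac12{\rm tr}\,\hat a^2q-\tfrac12{\rm tr}\,\Phi^TX^2\Phi\right).$$

By orthogonal invariance, the last trace can be replaced by $\sum_jq_j(X^2)_{jj}$, where $q_1,q_2$ are the eigenvalues of $q$. The measure becomes $(\det q)^{(N-3)/2}dq$.

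The matrix $X$ remains Gaussian. For $j\le2<k$, the inverse variances of $X_{jk}$, $X_{jj}$ and $X_{12}$ change to $q_j+1/N$, $q_j+1/2N$ and $q_1+q_2+1/N$. The resulting weight of $q$ is

$$\frac{(\det q)^{(N-3)/2}}{\sqrt{q_1+q_2+1/N}}\prod_j\frac{(q_j+1/N)^{-(N-2)/2}}{\sqrt{q_j+1/2N}}\ \longrightarrow\ \frac{e^{-{\rm tr}\,q^{-1}/2}}{\det q\,\sqrt{{\rm tr}\,q}}. \tag{18}$$

**The numerator.** In this modified ensemble we write $X=X^0+\tilde X$. The entries of $\tilde X$ have variances $(1+\delta_{jk})\nu_j\nu_k/N$, with $\nu_j=1/(q_j+1/N)$ for $j\le2$ and $\nu_j=N$ otherwise. The independent matrix $X^0$ supplies the remaining variance in the upper $2\times2$ block. For large $N$, the variances of its entries tend to $w_j=1/q_j$ and $w_{12}=w_1w_2/(w_1+w_2)$.

The standard Grassmann representation of two determinants [16,17] turns the average over $\tilde X$ into

$$\Big\langle{\det}^{1/2}\big[X^0\otimes1+i\,{\rm diag}(\nu_j)\otimes(Q_0+\mathbf Q\cdot\boldsymbol\Sigma)+ib\,1\otimes\Sigma_5\big]\Big\rangle . \tag{19}$$

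Here $\Sigma_1,\dots,\Sigma_5$ are the anticommuting $4\times4$ Dirac matrices, and the root is a Pfaffian. The six real variables have the weight $\exp[-N(Q_0^2+\mathbf Q^2)]$.

The $N-2$ unmodified rows contribute $(|\mathbf Q+b\,\mathbf e_5/N|^2-Q_0^2)^{N-2}$. Laplace's method confines the integral to $Q_0=0$ and a unit vector $\mathbf Q=\mathbf n$, with the weight $e^{2bn_5}$. The isolated maxima at $Q_0=\pm1$, $\mathbf Q=0$ contribute less by a factor $N^{-2}$.

With $\mathbf u_j=b\,\mathbf e_5+w_j\mathbf n$, the upper block gives

$$\big[(X^0_{11})^2+\mathbf u_1^2\big]\big[(X^0_{22})^2+\mathbf u_2^2\big]-2(X^0_{12})^2\big[X^0_{11}X^0_{22}-\mathbf u_1\cdot\mathbf u_2\big]+(X^0_{12})^4 .$$

Its mean is $(w_1+\mathbf u_1^2)(w_2+\mathbf u_2^2)+2w_{12}\,\mathbf u_1\cdot\mathbf u_2+3w_{12}^2$.

The average of $e^{2bn_5}$ over the sphere is

$$\phi(b)=\frac{3\,(2b\cosh2b-\sinh2b)}{8b^3}. \tag{20}$$

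Inserting $2bn_5$ or its square gives $b\phi'$ or $4b^2\phi-4b\phi'$, respectively. With $s=w_1+w_2$ and $\delta=w_1w_2/s^2$, the averaged numerator becomes

$$\begin{aligned}&\big[b^4+b^2(1+2\delta)(s+s^2)+\delta(s^2+s^3)+\delta^2(3s^2+2s^3+s^4)\big]\phi\\&\qquad+\big[b^2s+\delta(s^3-s^2)\big]\,b\phi' .\end{aligned} \tag{21}$$

The limit may be taken under the $q$ integral. At finite $N$ the numerator is a polynomial of fixed degree in the variances, with convergent coefficients. For large $N$, the factor $(1+1/Nq_j)^{-(N-2)/2}$ in Eq. (18) dominates any fixed power of $1/q_j$.

**The remaining integrals.** We parametrize

$$q^{-1}=\frac s2\begin{bmatrix}1-\alpha_1&\alpha_2\\ \alpha_2&1+\alpha_1\end{bmatrix},\qquad 4\delta=1-\alpha_1^2-\alpha_2^2 ,$$

and put $y=\frac12[a_1^2(1+\alpha_1)+a_2^2(1-\alpha_1)]$ and $R^2=y/\delta$. The full weight is then proportional to

$$s^{-3/2}e^{-s/2-R^2/2s}\,ds\;\delta^{-3/2}\,d\alpha_1d\alpha_2 .$$

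Up to the factor $\sqrt{2\pi}\,e^{-R}$, the $s$ integral replaces $1,s,s^2,s^3,s^4$ by

$$1/R,\qquad1,\qquad R+1,\qquad R^2+3R+3,\qquad R^3+6R^2+15R+15 .$$

Next we use $R$ and $y$ as variables. We have $\alpha_2^2=4(2y_0y-y^2-a_1^2a_2^2)/(a_1^2-a_2^2)^2$, with $y_0$ given below. The domain is therefore $R\ge a_1+a_2$ and

$$y=y_0+\sqrt{y_0^2-a_1^2a_2^2}\,\cos\vartheta,\qquad 2y_0=a_1^2+a_2^2-\frac{(a_1^2-a_2^2)^2}{R^2}, \tag{22}$$

with $0\le\vartheta\le\pi$. The measure $\delta^{-3/2}d\alpha_1d\alpha_2$ is a numerical multiple of $dR\,d\vartheta/\sqrt y$. We arrive at

$$Z=\frac1{3\pi}\int_{a_1+a_2}^\infty dR\;e^{-R}\int_0^\pi\frac{d\vartheta}{\sqrt y}\,\big[A\,\phi(b)+B\,b\phi'(b)\big], \tag{23}$$

where $\delta=y/R^2$ and

$$\begin{aligned}A&=\frac{b^4}R+b^2(1+2\delta)(R+2)+\delta(R+2)^2+\delta^2(R^3+8R^2+24R+24),\\ B&=b^2+\delta(R^2+2R+2).\end{aligned} \tag{24}$$

The prefactor is fixed by $Z(a,a,a)=1$. For equal arguments, Eq. (23) gives $\frac13e^{-2a}[(4a^2+6a+3)\phi+(2a+1)a\phi']$, which indeed equals one for *every* $a$. As a second check, for $a_2=b=0$ integrations by parts reduce Eq. (23) to $\frac2\pi[a_1{\rm K}_0(a_1)+\int_{a_1}^\infty{\rm K}_0]$, with the Macdonald function ${\rm K}_0$. This is the result of Ref. [16].

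### 3.5 Time dependence

The functions $\phi$ and $b\phi'$ are the sums over $b\to\pm b$ of

$$\frac{3e^{2b}}{16b^3}(2b-1)\qquad\text{and}\qquad\frac{3e^{2b}}{16b^3}(4b^2-6b+3).$$

We insert $a_j=ac_j$, $R=a\rho$ and $b=ac$ with $c=\pm c_0$. From now on, $y$ denotes Eq. (22) with $(a_1,a_2,R)$ replaced by $(c_1,c_2,\rho)$, and $\delta=y/\rho^2$. Then $(2b-1)A+(4b^2-6b+3)B=\sum_{k=0}^4W_ka^k$, where

$$\begin{aligned}
W_0&=2\delta(1-12\delta),\\
W_1&=(\rho-2c)\,W_0,\\
W_2&=c^2(1+4\delta)+2y(1-4\delta)-2c\rho\,W_0,\\
W_3&=-2c(c^2+2y)(1-4\delta)-c^2\rho-(c^4-6c^2y+y^2)/\rho,\\
W_4&=2c\,(c^2+c\rho+y)^2/\rho .
\end{aligned} \tag{25}$$

The Laplace variable enters $Z/\gamma^2$ only through $a^{k-5}e^{-a(\rho-2c)}$. Hence $Z/\gamma^2$ is the Laplace transform of

$$z_\tau=\sum_{c=\pm c_0}\frac1{64\pi c^3}\int_{c_1+c_2}^{4\tau+2c}d\rho\int_0^\pi\frac{d\vartheta}{\sqrt y}\sum_{k=0}^4W_k\,\frac{(4\tau+2c-\rho)^{4-k}}{(4-k)!}. \tag{26}$$

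A term is omitted if its upper limit lies below its lower limit. The $\vartheta$ integrals are complete elliptic integrals. Equations (4) and (16) now give our main result,

$$\boxed{\ \varepsilon_2(\tau)=\frac1{p_1}\int d\mu\,\Big[2x_0(1-x_0)\,\partial_0F\,\partial_0z_\tau+4\sum_{j=1}^2x_j(1+x_j)\,\partial_jF\,\partial_jz_\tau\Big].\ } \tag{27}$$

The contact enters only through $F$, which is Eq. (12) for $M$ channels and Eq. (17) for the Gaussian contact. The kernel $z_\tau$ is the same for all contacts. It vanishes for $c_1+c_2-2c_0>4\tau$, so the domain of integration is bounded.

It remains to justify the inversion under the integral. The kernel is continuous and piecewise smooth, because $y\ge1$ and only even powers of the root in Eq. (22) survive the $\vartheta$ integration. The derivatives $\partial_jz_\tau$ are bounded by a polynomial in $\tau$ times $c_0^{-3}$ for $j=1,2$, and times $c_0^{-5}$ for $j=0$. Since $c_0^2\ge1-x_0$, the factors $1-x_0$ in Eqs. (10) and (11) leave at worst $(1-x_0)^{-1/2}$, which is integrable. Together with the bounds of Sec. 3.2, this allows us to apply Fubini's theorem.

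### 3.6 Saturation value and overshoot

Long times correspond to small $a$, where the resonances (9) are isolated. Let $F_n$ be the factor of $F_{T'}$ that belongs to $T'_n$. The mean of the sum over single resonances is exactly linear in $\gamma$:

$$\overline{\sum_n\mathcal I[F,F_n]}=\frac a\pi\int_{-\infty}^\infty de\;\mathcal I[F,F_{T'(e)}]\equiv p_1\gamma\,\varepsilon_\infty,\qquad T'(e)=\frac{4p_1p_2}{1+e^2}. \tag{28}$$

The $e$ integral gives

$$\varepsilon_\infty=\frac1{2\pi p_1}\,\mathcal I\Big[F,\ \frac{c_0^2}{c_>}\mathbf K-c_>\mathbf E\Big]. \tag{29}$$

Here $c_>$ and $c_<$ are the larger and the smaller of $c_1,c_2$, and $\mathbf K$, $\mathbf E$ are the complete elliptic integrals of modulus $\sqrt{1-c_<^2/c_>^2}$.

We now bound the difference $\sum_n\mathcal I[F,F_n]-\mathcal I[F,F_{T'}]$. It is obtained by multiplying the integrand of each $\mathcal I[F,F_n]$ by $1-\prod_{m\ne n}F_m$. This factor lies between zero and

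$$\sum_{m\neq n}\min(1,T'_m\Lambda)\le\sum_{m\ne n}(T'_m\Lambda)^{2/3}.$$

Similarly, $x_j|\partial_jF_n|\le(T'_n\Lambda)^{2/3}$. For either kind of contact we have $(1+x_j)|\partial_jF|\le C(1+\Lambda)^{-1/2}$, with $C$ now depending on the contact. By Eq. (13), $\Lambda^{4/3}(1+\Lambda)^{-1/2}$ is integrable. The difference therefore lies between zero and $C\sum_{n\ne m}(T'_nT'_m)^{2/3}$.

Because of level repulsion [11], the GOE two-level correlation function is at most $C\min(1,|e-e'|)$, and hence at most $C[\min(1,|e|)+\min(1,|e'|)]$. The integral of $(T'_n)^{2/3}$ over $e_n$ is $O(a)$. With the extra factor $\min(1,|e_n|)$ it is $O(a^{4/3})$. The mean difference is thus $O(a^{7/3})$, and Eq. (4) yields

$$0\le\int_0^\infty e^{-\gamma\tau}\big[\varepsilon_\infty-\varepsilon_2(\tau)\big]\,d\tau\le C\gamma^{1/3}. \tag{30}$$

This shows that $\varepsilon_\infty$ is the long-time average of $\varepsilon_2$, that is, the saturation value. It also gives a sum rule: as the damping is removed, the areas between $\varepsilon_2(\tau)$ and its saturation value cancel exactly.

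Consequently, *the energy overshoots its saturation value for every contact*. If it did not, Eq. (30) would force $\varepsilon_2=\varepsilon_\infty$ at almost all times. Then $\overline{\mathcal G}=p_1\gamma\varepsilon_\infty$ for all $\gamma$, which contradicts $\overline{\mathcal G}\le g$.

The saturation value has a second form. Take one cavity that is opened by the contact, and probe it through one additional ideal channel. Write the reflection amplitude as $r=(1+iK)/(1-iK)$. Then $v={\rm Im}K$ is the normalized local density of states, studied in Ref. [18]. The phase of $r$ is uniform, so that $\overline v=1$. For the Gaussian contact, $K$ is the scalar version of Eq. (7) with $p_ia$ replaced by $g/4$.

A barrier with $K'=(e+ip_1)/p_2$ in the probe channel has the transmission coefficient $T'(e)$. The transmission through barrier and cavity is $4v\,{\rm Im}K'/|K+K'|^2$, and its mean is $\mathcal I[F,F_{T'(e)}]$. The integral in Eq. (28) is then a Lorentzian one, and we obtain

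$$\varepsilon_\infty=\overline{\left(\frac{p_2v}{p_1+p_2v}\right)}=p_2-p_1p_2^2\;\overline{\left(\frac{(v-1)^2}{p_1+p_2v}\right)}. \tag{31}$$

Since $v$ fluctuates, $\varepsilon_\infty<p_2$ for every finite $g$. Equipartition is never reached.

## 4 Comparison with the earlier results

For short times, only small $\Lambda$ contribute to Eq. (27). There $z_\tau\simeq\max(0,\tau-p_1p_2\Lambda)$ and $F\simeq1-g\Lambda$, and $d\mu$ reduces to $d\Lambda/2\Lambda$. We find $\varepsilon_2\simeq g\tau/p_1$, the golden rule. The linear rise, the maximum and the reduced saturation value seen in Ref. [6] are thus all properties of the large-matrix model.

We turn to strong coupling. For $g\to\infty$, the VWZ result reduces to the Hauser–Feshbach formula [10,19]. The variance of the scattering matrix element between the channels $T'_n$ and $T'_m$ is then $(1+\delta_{nm})T'_nT'_m/g$. Unitarity gives

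$$\mathcal I[F,F_{T'}]=\sum_nT'_n-\frac{1+o(1)}g\Big[\Big(\sum_nT'_n\Big)^2+\sum_nT_n'^2\Big].$$

This expansion may be averaged over the levels. Indeed, $F\le e^{-gx_0}[(1+x_1)(1+x_2)]^{-g/2}$, which bounds each variance by $CT'_nT'_m/g$ for large $g$. With the Laplace transform $\tilde{\mathcal K}$ of the form factor, Eq. (9) gives

$$\overline{\sum T'_n}=p_1p_2\gamma,\qquad\overline{\sum T_n'^2}=2p_1^2p_2^2\gamma,\qquad{\rm var}\sum T'_n=2p_1^2p_2^2\gamma^2\tilde{\mathcal K}(\gamma).$$

The Laplace transform of $g(p_2-\varepsilon_2)$ therefore tends to $p_1p_2^2[1+2/\gamma+2\tilde{\mathcal K}]$. The first term describes the fast initial rise. For $\tau>0$, again after smoothing in time, we have

$$\varepsilon_2(\tau)=p_2-\frac{2p_1p_2^2}g\big[1+\mathcal K(\tau)\big]+o(1/g). \tag{32}$$

For the model of Ref. [7], this reads $\varepsilon_2\simeq\frac12-[1+\mathcal K(\tau)]/4\pi^2\lambda^2$. The form factor does govern strong coupling, as Grönqvist and Guhr expected, but Eq. (1) is not the correct limit. The energy first rises almost to equipartition and then *falls* on the scale of the Heisenberg time, so that the deficit doubles. The factorization behind Eq. (1) misses that the eigenvector products for $n=m$ and for $n\ne m$ have opposite signs.

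Next we consider the dependence on the contact. For one fully open channel, $r$ is a diagonal element of a $2\times2$ COE matrix, with a density proportional to $(1-|r|^2)^{-1/2}$. Then $v$ has the density $\frac2\pi v^{-1/2}(1+v)^{-2}$, and Eq. (31) gives

$$\varepsilon_\infty=\frac{p_2}{(\sqrt{p_1}+\sqrt{p_2})^2}. \tag{33}$$

This value can be checked without the reordering. The weights of a mode in the two rooms are proportional to the Wigner delay times $d_1,d_2$, and the density of modes is proportional to $d_1+d_2$. Hence $p_1\varepsilon_\infty$ is the mean of $d_1d_2/(d_1+d_2)$. In our units, the $p_i/d_i$ are independent chi-squared variables with three degrees of freedom [20], and the average reproduces Eq. (33).

For a small second room, Eq. (33) gives the deficit $p_2-\varepsilon_\infty\simeq2p_2^{3/2}$. A Gaussian contact with the same $g=1$ has the same initial slope. By Eq. (31), however, its deficit is at most $p_2^2\,{\rm var}\,v$, and this variance is finite. The long-time behavior is thus universal in that it depends only on the $T_l$ and $p_i$, but the coupling strength $g$ does not suffice to fix it.

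Finally, we let room 1 shrink to a single level. The function (17) also describes a third mirror, with $T_l=g/N$ in all channels. By Eq. (8), $\overline{\mathcal G}$ for the Gaussian contact is therefore symmetric in $p_1\gamma$, $g$ and $p_2\gamma$. We exchange the last two and let $p_1\to0$ at fixed $\Gamma=g/p_1$. Equations (30) and (31), applied to the exchanged system, give

$$\int_0^\infty e^{-\gamma\tau}\,[1-\varepsilon_2(\tau)]\,d\tau=\overline{(\gamma+\Gamma v)^{-1}},\qquad v=\sum_n\frac{a\,\xi_n^2}{e_n^2+a^2}. \tag{34}$$

For large $\Gamma$, the average behaves as $\overline{v^{-1}}/\Gamma$. The uniform phase of $r$ implies $\overline{v^{-1}}=\overline{v^2}$, and $\overline{v^2}=1+4/\gamma+2\tilde{\mathcal K}$. To order $1/\Gamma$, this is the Laplace transform of the GOE survival probability proposed in Ref. [9].

## 5 Conclusion

We have obtained the mean energy flow between two coupled GOE systems for all times, size ratios and coupling strengths, for both few-channel and Gaussian contacts. Isotropic scatterers can be reordered, so the two absorbing rooms may be traded for one cavity and one resonator. The resonator leads to the average (23), whose Laplace transform can be inverted explicitly. For rooms with uniform losses, Eq. (16) also gives the mean stationary power flow at any modal overlap.

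The solution separates the two observed effects. Localization is caused by the fluctuations of the local density of states, according to Eq. (31). The overshoot is enforced by level repulsion, according to Eq. (30).

We have assumed that each room is chaotic on its own, so the chaotically coupled regular rooms simulated in Ref. [7] are not covered. We have not evaluated Eq. (27) numerically or fitted it to data. Such a comparison needs no free parameter once the level densities and the transmission coefficients of the contact are known.
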